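\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Rearrangement and complex interpolation]{On rearrangement in complex interpolation: a proof by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Qiu on complex interpolation for
families of Banach spaces. First, rearranging a family on the circle can change
the interpolated space at $0$, even when the family consists of three Hilbert
spaces of dimension $2$. Second, the transformations of the circle which never
change this space are the inner functions vanishing at $0$. The example and the
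necessity of this condition both come from one inequality, obtained by
completing a square. We use no matrix factorization, no Toeplitz operator and
no duality theorem.
\end{abstract}
\maketitle

\section*{Introduction}

This note concerns the interpolation method of Coifman, Cwikel, Rochberg, Sagher
and Weiss \cite{CCRSW}, in the finite dimensional setting of \cite{Qiu}.

Write $m$ for the Haar probability on the unit circle $\T$. An
\emph{interpolation family} $E=\{E_\gamma:\gamma\in\T\}$ consists of spaces
$E_\gamma=(\C^N,\|\cdot\|_\gamma)$ such that, for every $x\in\C^N$, the function
$\gamma\mapsto\|x\|_\gamma$ is measurable and $\log^+\|x\|_\gamma$ is integrable.
The space $E[0]$ is $\C^N$ endowed with
\[
\|x\|_{E[0]}=\inf\Big\{\esssup_{\gamma\in\T}\|f(\gamma)\|_\gamma :
f\in H^\infty(\T;\C^N),\ f(0)=x\Big\}.
\]
(Admitting functions of the Smirnov class gives the same infimum, see Remark
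\ref{smirnov}.) Equality of two such spaces means equality of their norms.

We are interested in how $E[0]$ depends on the positions of the spaces
$E_\gamma$ on the circle. For a family with two values, only the measures of the
two level sets matter \cite[Cor.~5.1]{CCRSW}. Behind this lies the following
invariance property, which is stated in \cite[Prop.~0.2]{Qiu}.

\begin{prop}\label{inner}
If $\varphi$ is an inner function with $\varphi(0)=0$, then
$\{E_{\varphi(\gamma)}\}[0]=\{E_\gamma\}[0]$ for every interpolation family.
\end{prop}

Cwikel and Janson \cite{CJ} discovered that for three values the positions do
matter. Qiu gave a simpler proof, in which the three spaces are Hilbertian and
arbitrarily close to $\ell_2^2$ \cite[Th.~3.1, Cor.~3.2]{Qiu}, and also
established the converse of Proposition \ref{inner} \cite[Th.~3.4]{Qiu}. The
dependence on the order of the arcs has recently been used by Roy \cite{Roy} in
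the study of quantum R\'enyi divergences.

Qiu's argument has three stages. The interpolated norm is identified by means of
the matrix factorization theorem of Helson and Lowdenslager \cite{HL} and the
duality theorem of \cite{CCRSW}. It is then expanded to second order by
inverting a Toeplitz operator. Finally the second order term is shown to be
sensitive to rearrangement, by polarization and contradiction.

We prove the same theorems without determining the interpolated norm. It is the
value of a least squares problem, and replacing the weight in the quadratic term
by a constant gives an upper and a lower bound which are close enough to each
other. This takes the place of the first two stages. The third is replaced by
the computation of one Fourier coefficient, which also makes the example
explicit.

Several ingredients are borrowed. The least squares problem is the classical one
of prediction theory \cite{HL}. The quantity
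$\sum_{n\ge1}\widehat\Delta(n)^*\widehat\Delta(n)$, the off-diagonal
perturbations, the three equal arcs, and the idea of recognizing an inner
function by the norm of its analytic part are all in \cite{Qiu}. In dimension
one our inequality reduces to one of Cartwright and Field \cite{CF}.

\bigskip

The inequality is proved in \S\ref{ineq}, and the two theorems are deduced from
it in \S\ref{main}. Some comments, not needed for the proofs, are collected in
\S\ref{comments}. The Appendix proves Proposition \ref{inner} by averaging over
the fibres of $\varphi$.

\section{An approximation inequality}\label{ineq}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and
inner product of $\C^N$. Let $H_0^2$ be the subspace of $L^2(\T;\C^N)$ spanned by
the frequencies $n\ge1$, and let $P_+$ be the orthogonal projection onto it.

Let $W:\T\to M_N$ be a measurable selfadjoint function such that
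\[
cI\le W(\gamma)\le CI\qquad(\gamma\in\T)
\]
for some constants $0<c\le C$. We denote by $E^W$ the family of Hilbert spaces
defined by $\|x\|_\gamma^2=\langle W(\gamma)x,x\rangle$. The first lemma is a
standard fact (cf.\ \cite[Prop.~2.4]{CCRSW}), whose proof we recall.

\begin{lem}\label{L2}
For every $x\in\C^N$,
\[
\|x\|_{E^W[0]}^2=\inf_{h\in H_0^2}\int\langle W(x+h),x+h\rangle\,dm .
\]
\end{lem}

\begin{proof}
The inequality $\ge$ holds because a supremum dominates a mean. For the other
one we may assume, by density, that $h$ is a polynomial. Put $f=x+h$, fix
$\delta>0$, and let $u$ be a scalar outer function with
$|u|^2=\langle Wf,f\rangle+\delta$ on $\T$. Then $u$ and $1/u$ belong to
$H^\infty$. The function $g=u(0)f/u$ is bounded and analytic, $g(0)=x$, and
almost everywhere
\[
\|g(\gamma)\|_\gamma^2\le|u(0)|^2\le\int|u|^2\,dm
=\int\langle Wf,f\rangle\,dm+\delta.\qedhere
\]
\end{proof}

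\begin{prop}\label{square}
For every $x\in\C^N$,
\[
\frac{\|P_+(Wx)\|_2^2}{C}\le
\langle\widehat W(0)x,x\rangle-\|x\|_{E^W[0]}^2
\le\frac{\|P_+(Wx)\|_2^2}{c}.
\]
\end{prop}

\begin{proof}
Put $p=P_+(Wx)$. For $h\in H_0^2$ we have
\[
\int\langle W(x+h),x+h\rangle\,dm
=\langle\widehat W(0)x,x\rangle+2\Re\langle p,h\rangle_{L^2}
+\int\langle Wh,h\rangle\,dm .
\]
The last term lies between $c\|h\|_2^2$ and $C\|h\|_2^2$. For any $t>0$,
\[
2\Re\langle p,h\rangle_{L^2}+t\|h\|_2^2=t\|h+p/t\|_2^2-\|p\|_2^2/t
\]
has minimum $-\|p\|_2^2/t$ over $H_0^2$. Take $t=c$ and $t=C$, and apply Lemma
\ref{L2}.
\end{proof}

We shall use this for $W=I+\eps\Delta$, where $\Delta$ is bounded and
selfadjoint, $M=\|\Delta\|_\infty$, $\eps>0$ and $\eps M<1$. Set
\[
Q_\Delta=\sum_{n\ge1}\widehat\Delta(n)^*\widehat\Delta(n),
\quad\text{so that}\quad
\langle Q_\Delta x,x\rangle=\|P_+(\Delta x)\|_2^2 .
\]
With $c=1-\eps M$ and $C=1+\eps M$, the proposition reads
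\begin{equation}\label{key}
\frac{\eps^2\langle Q_\Delta x,x\rangle}{1+\eps M}\le
|x|^2+\eps\langle\widehat\Delta(0)x,x\rangle-\|x\|_{E^{I+\eps\Delta}[0]}^2
\le\frac{\eps^2\langle Q_\Delta x,x\rangle}{1-\eps M}.
\end{equation}

\section{Three Hilbert spaces, and inner functions}\label{main}

To a measurable function $a:\T\to\T$ we attach the selfadjoint function
\[
\Delta_a=\begin{bmatrix}0&\bar a\\ a&0\end{bmatrix}.
\]
Since $\Delta_ae_1=ae_2$, we have
\begin{equation}\label{offdiag}
\|\Delta_a\|_\infty=1,\qquad
\langle\widehat{\Delta_a}(0)e_1,e_1\rangle=0,\qquad
\langle Q_{\Delta_a}e_1,e_1\rangle=\|P_+a\|_2^2 .
\end{equation}
Let $\omega=e^{2\pi i/3}$ and $T_0=\{e^{i\theta}:0\le\theta<2\pi/3\}$. Define a
step function $b$ by
\[
b=\omega^k\ \text{ on the arc }\ T_k=\omega^kT_0,\qquad k=0,1,2.
\]
Its conjugate $\bar b$ is the rearrangement of $b$ in which the values on $T_1$
and $T_2$ are exchanged.

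\begin{lem}\label{arcs}
We have $\|P_+b\|_2^2>2/3$ and $\|P_+\bar b\|_2^2<1/3$. In particular
$Q_{\Delta_b}\ne Q_{\Delta_{\bar b}}$.
\end{lem}

\begin{proof}
The three arcs contribute equally to $\widehat b(1)$, so
\[
|\widehat b(1)|^2=\Big|\frac3{2\pi}\int_0^{2\pi/3}e^{-i\theta}\,d\theta\Big|^2
=\frac{27}{4\pi^2}>\frac{27}{40}>\frac23 .
\]
This gives the first bound. By Parseval's identity,
$\|P_+\bar b\|_2^2=\sum_{n\le-1}|\widehat b(n)|^2\le1-|\widehat b(1)|^2<1/3$.
\end{proof}

Here is the main result.

\begin{thm}\label{three}
Let $\Delta,\Delta':\T\to M_N$ be bounded selfadjoint functions with the same
distribution and with $Q_\Delta\ne Q_{\Delta'}$. Then for all sufficiently small
$\eps>0$,
\[
E^{I+\eps\Delta}[0]\ne E^{I+\eps\Delta'}[0].
\]
For $\Delta=\Delta_b$ and $\Delta'=\Delta_{\bar b}$, this holds whenever
$0<\eps\le1/3$. Thus, when the three Hilbert norms on $\C^2$ given by
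\[
\begin{bmatrix}1&\eps\bar\omega^k\\ \eps\omega^k&1\end{bmatrix},\qquad k=0,1,2,
\]
are placed on three equal arcs, exchanging two of them changes the interpolated
space at $0$.
\end{thm}

\begin{proof}
The functions $\Delta$ and $\Delta'$ have the same mean and the same norm $M$.
Choose $x$ such that $q=\langle Q_\Delta x,x\rangle$ and
$q'=\langle Q_{\Delta'}x,x\rangle$ differ, say $q>q'$. Suppose that
$0<\eps M<(q-q')/(q+q')$. Then $\eps M<1$, and \eqref{key} gives
\[
\|x\|_{E^{I+\eps\Delta'}[0]}^2-\|x\|_{E^{I+\eps\Delta}[0]}^2
\ge\eps^2\Big(\frac{q}{1+\eps M}-\frac{q'}{1-\eps M}\Big)>0 .
\]
In the example take $x=e_1$. By \eqref{offdiag} and Lemma \ref{arcs} we have
$M=1$ and $q>2q'$, so that $(q-q')/(q+q')>1/3$.
\end{proof}

The same inequality characterizes the invariant transformations. We do not
assume that $\Theta$ preserves $m$.

\begin{thm}\label{char}
A measurable map $\Theta:\T\to\T$ satisfies
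$\{E_{\Theta(\gamma)}\}[0]=\{E_\gamma\}[0]$ for all interpolation families if and
only if it is the boundary value of an inner function vanishing at $0$.
\end{thm}

\begin{proof}
Sufficiency is Proposition \ref{inner}. For necessity, let $z$ be the identity
map of $\T$, and let $0<\eps<1$. Composition with $\Theta$ turns
$E^{I+\eps\Delta_z}$ into $E^{I+\eps\Delta_\Theta}$, so these two families give
$e_1$ the same interpolated norm $\nu$. Since $\|P_+z\|_2=1$, \eqref{key} and
\eqref{offdiag} yield
\[
\frac1{1+\eps}\le\frac{1-\nu^2}{\eps^2}\le\frac{\|P_+\Theta\|_2^2}{1-\eps}.
\]
Letting $\eps\to0$, we get $\|P_+\Theta\|_2\ge1=\|\Theta\|_2$. Hence
$\Theta=P_+\Theta$ is a unimodular function in $H_0^2$, that is, an inner
function vanishing at $0$.
\end{proof}

\section{Further comments}\label{comments}

\begin{rem}
In \cite{Qiu} the results are also expressed through a right outer factor of
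$W$. This is a function $F\in H^\infty(\T;M_N)$ such that $F^*F=W$ and $FH^2$ is
dense in $H^2=H^2(\T;\C^N)$. For any such $F$, Lemma \ref{L2} gives
\[
\|x\|_{E^W[0]}=\operatorname{dist}(Fx,FH_0^2)
=\operatorname{dist}(Fx,H_0^2)=|F(0)x| .
\]
So Theorem \ref{three} says that $F(0)^*F(0)$ is different for the two weights,
which is the form of \cite[Cor.~3.2]{Qiu}. Likewise \eqref{key} implies the
expansion of \cite[Prop.~1.2]{Qiu} for $W=I+\eps\Delta$, namely
\[
F(0)^*F(0)=I+\eps\widehat\Delta(0)-\eps^2Q_\Delta+O(\eps^3).
\]
\end{rem}

\begin{rem}
When $N=1$, Szeg\H{o}'s theorem says that $\|1\|_{E^W[0]}^2$ is the geometric
mean of $W$. Also $2\|P_+W\|_2^2=\operatorname{Var}(W)$. Proposition
\ref{square} then becomes the inequality of Cartwright and Field \cite{CF}:
\[
\frac{\operatorname{Var}(W)}{2C}\le\int W\,dm-\exp\int\log W\,dm
\le\frac{\operatorname{Var}(W)}{2c}.
\]
For $N\ge2$ the function $Wx$ need not split evenly between positive and
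negative frequencies, and this is what our example exploits. A related
phenomenon is the difference between forward and backward prediction errors of
vector valued processes; see \cite[Prop.~2.3]{Qiu} and \cite{CKG}.
\end{rem}

\begin{rem}
A single family is enough to test $\Theta$ in Theorem \ref{char}. Fix
$0<\eps<1$, and write $G^a=E^{I+\eps\Delta_a}$ for measurable $a:\T\to\T$. By
\eqref{key}, $\|e_2\|_{G^a[0]}=1$ if and only if $P_+\bar a=0$, that is,
$a\in H^\infty$. The boundary norms are given by
\[
\|(s,t)\|_\gamma^2=(1-\eps^2)|s|^2+|t+\eps a(\gamma)s|^2 .
\]
If $a\in H^\infty$, the substitution $(f_1,f_2)\mapsto(f_1,f_2+\eps af_1)$ is a
bijection of $H^\infty(\T;\C^2)$ which turns $G^a$ into a constant family.
Therefore
\[
\|(s,t)\|_{G^a[0]}^2=(1-\eps^2)|s|^2+|t+\eps a(0)s|^2 .
\]
Hence $G^\Theta[0]=G^z[0]$ forces first $\Theta\in H^\infty$ and then
$\Theta(0)=0$.
\end{rem}

\section{Appendix}

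The proof of Proposition \ref{inner} in \cite{Qiu} obtains one of the two
inequalities from the duality theorem. We obtain it by a conditional
expectation.

We use the disintegration theorem \cite[Th.~6.3, 6.4]{Kal} in the following
form. If a Borel map $\varphi:\T\to\T$ preserves $m$, there is a measurable
family of probability measures $\sigma_\zeta$ on $\T$ such that $\sigma_\zeta$ is
carried by $\varphi^{-1}(\zeta)$ for almost every $\zeta$, and
$m=\int\sigma_\zeta\,dm(\zeta)$. For inner $\varphi$ these are the
Aleksandrov--Clark measures, and the averaging below is the classical
Aleksandrov operator \cite[Ch.~9]{CMR}.

\begin{proof}[Proof of Proposition \ref{inner}]
We choose Borel representatives of all boundary functions. Since
$\int\varphi^n\,dm=0$ for $n\ge1$, the map $\varphi$ preserves $m$. Put
$E'_\gamma=E_{\varphi(\gamma)}$. If $f\in H^\infty(\T;\C^N)$ and $f(0)=x$, the same
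is true of $f\circ\varphi$, and
$\esssup\|f(\varphi(\gamma))\|_{\varphi(\gamma)}=\esssup\|f(\gamma)\|_\gamma$.
Hence $\|x\|_{E'[0]}\le\|x\|_{E[0]}$.

Conversely, let $g\in H^\infty(\T;\C^N)$ satisfy $g(0)=x$ and
$\|g(\gamma)\|_{\varphi(\gamma)}\le\lambda$ almost everywhere. Define a bounded
function by $f(\zeta)=\int g\,d\sigma_\zeta$. For almost every $\zeta$, we have
$\|g(\gamma)\|_\zeta\le\lambda$ for $\sigma_\zeta$-almost every $\gamma$, and so
$\|f(\zeta)\|_\zeta\le\lambda$. Moreover
\[
\int f(\zeta)\zeta^n\,dm(\zeta)=\int g\varphi^n\,dm=
\begin{cases}x,&n=0,\\0,&n\ge1.\end{cases}
\]
Thus $f\in H^\infty(\T;\C^N)$ and $f(0)=x$. It follows that
$\|x\|_{E[0]}\le\lambda$, whence $\|x\|_{E[0]}\le\|x\|_{E'[0]}$.
\end{proof}

\begin{rem}\label{smirnov}
Suppose that the coordinates of $f$ lie in the Smirnov class, and let $u_n$ be
the outer function of modulus $\min(1,n/|f|)$ with $u_n(0)>0$. Then
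$u_nf/u_n(0)$ belongs to $H^\infty(\T;\C^N)$ and agrees with $f$ at $0$. Its
boundary norms are at most $\|f(\gamma)\|_\gamma/u_n(0)$, and $u_n(0)\to1$. So
nothing is lost by using only bounded functions in the definition of $E[0]$.
\end{rem}

\end{document}
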